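# Counting magic squares deterministically in subpolynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_n(t)$ be the number of $n\times n$ non-negative integer matrices with all row and column sums equal to $t$. We give a deterministic algorithm that computes $\ln H_n(t)$ to additive error $\epsilon$ in time $(\log nt)^{O(1)}\epsilon^{-o(1)}$, for all $n$ and $t$. Previous approximation schemes valid for all $n$ and $t$ were randomized, and the best of them ran in time polynomial in $n$, $\log t$ and $1/\epsilon$. We also compute $H_n(t)$ exactly in time $2^{O(n)}(\log 2t)^{O(1)}$. Finally, we give an asymptotic expansion that is uniform in $t$, which proves the Canfield–McKay conjecture for all sufficiently large square matrices.

## 1. Introduction

Assume $n\ge2$ and $t\ge1$, and put
$$N=nt,\qquad \theta=n^2,\qquad G=\binom{n+t-1}{t}^{2n}\Big/\binom{\theta+N-1}{N},\qquad E=\frac{H_n(t)}{G}.$$
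The number $G$ is Good's estimate of $H_n(t)$, obtained by treating row sums and column sums as independent.

### Previous results

*Randomized approximation.* Barvinok, Samorodnitsky and Yong [1] approximate $H_n(t)$ within relative error $\epsilon$ in randomized time $\epsilon^{-O(1)}N^{O(\log N)}$. This was extended to smooth margins in [2]. Polynomial time was known for large margins [3]. A 2026 preprint of OpenAI [4] gives a fully polynomial randomized scheme for arbitrary contingency tables with binary input; see also Chen and Liu [5, Corollary C.21]. The best bound for magic squares was therefore randomized time $\mathrm{poly}(n,\log t,1/\epsilon)$.

*Deterministic approximation.* Fully polynomial deterministic schemes are known for a fixed number of rows [6]. In general, capacity methods [7, 8] give approximation factors that are at least exponential in $n$.

*Exact counting.* Dynamic programming and interpolation give the polynomial $H_n(\cdot)$ in time $2^{O(n\log n)}$. Other exact methods appear in [9, 10, 11]. I know of no better proved bound.

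*Asymptotics.* It is known that $E\to e^{1/2}$ when $t=o(\sqrt n)$ (Greenhill and McKay [12]) and when $t\ge Cn/\log n$ (Canfield and McKay [13]). Define $\Delta$ by
$$E=(1+1/n)^{n-1}\exp\left(-\frac12+\frac{\Delta}{2n}\right).$$
The square case of [13, Conjecture 1] asserts that $0<\Delta<2$.

### New results

**Theorem 1.** There is a deterministic algorithm which, given $n,t$ in binary and an integer $L\ge2$, computes $\ln H_n(t)$ to additive error $e^{-L}$ in
$$(\log N)^{O(1)}\exp\big(O(L/\log L)\big)$$
bit operations. If $L\le n$, it uses only $(\log N)^{O(1)}\exp(O(\sqrt L))$ bit operations.

Thus relative error $\epsilon$ in $H_n(t)$ costs $(\log N)^{O(1)}\epsilon^{-o(1)}$. Compared with [4], this removes the randomness, replaces $n$ by $\log n$, and makes the dependence on $1/\epsilon$ subpolynomial. Unlike [4], it concerns only magic squares.

**Theorem 2.** $H_n(t)$ can be computed exactly in deterministic time $2^{O(n)}(\log 2t)^{O(1)}$.

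By interpolation, the Ehrhart polynomial and the volume of the Birkhoff polytope are computable in time $2^{O(n)}$.

**Theorem 3.** Put $\xi=1/n$ and $\eta=\big(\frac4{n^2}+\frac1{t(n+t)}\big)^{1/2}$, so that $2\xi\le\eta\le\sqrt{5/n}$. There are absolute constants $e_{ij}$ such that, for each fixed $J$, as $n\to\infty$ and uniformly in $t\ge1$,
$$E=\sum_{i+j<J}e_{ij}\xi^i\eta^j+O(\eta^J).$$
In particular,
$$\ln E=\frac12-\frac3{2n}+\frac{77}{12n^2}+\frac5{6t(n+t)}+O(\eta^3),\qquad \Delta=(1+O(\eta))\left(\frac{67}{6n}+\frac{5n}{3t(n+t)}\right).$$
Hence $0<\Delta<2$ for all $t\ge1$ once $n$ exceeds an absolute constant.

The proofs rest on an exact expansion $E=\sum_d E_d$ with non-negative terms. The first $D$ terms can be computed in time $e^{O(\sqrt D)}(\log N)^{O(1)}$, and the tail decays quickly, uniformly in $t$. The decomposition behind it is the classical one into multivariate Hahn polynomials [14], written in $\mathfrak{sl}_2$ form. Bounding eigenvalues by contraction is a standard Markov chain idea. Theorem 2 combines Dahmen–Micchelli theory with symmetry.

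**Notation.** The letters $C,c$ denote positive absolute constants that may change from line to line. All estimates are uniform in $t$. We write $(a)_k$ and $a^{\underline k}$ for rising and falling factorials.

Let $\Lambda=\bigoplus\Lambda_d$ be the ring of real symmetric functions, with complete functions $h_a$, power sums $p_a$, and the Hall inner product [15]. The products $p_\nu$ are orthogonal, and the adjoint of multiplication by $p_k$ is $k\,\partial/\partial p_k$. Also $\langle h_\alpha,h_\beta\rangle=T(\alpha,\beta)$, the number of non-negative integer matrices with margins $\alpha,\beta$. The number of partitions of size at most $D$ is $e^{O(\sqrt D)}$.

## 2. The expansion

Put $W(a)=(n)_a/a!$ and $W(\alpha)=\prod_iW(\alpha_i)$. Give $\mathbb R[x_1,\dots,x_n]=\bigoplus_k\mathcal P_k$, graded by degree, the inner product in which monomials are orthogonal and $\|x^\alpha\|^2=1/W(\alpha)$.

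Let $U$ be a random $n\times n$ matrix whose rows are independent and uniform on the probability simplex. Define
$$Kf(x)=\mathbb E f(Ux).$$
For a row $u$ of $U$, Dirichlet's integral gives
$$\mathbb E(u\cdot x)^a=\frac{h_a(x)}{W(a)},\qquad \mathbb E(1-u\cdot x)^{-n}=\prod_j(1-x_j)^{-1}.\tag{1}$$
The second identity follows from the first for small $x$. By analytic continuation it holds whenever all $x_j<1$.

The first identity gives $\langle Kx^\alpha,x^\beta\rangle=T(\alpha,\beta)/(W(\alpha)W(\beta))$. Hence
$$\langle Kf,g\rangle=\langle Sf,Sg\rangle,\qquad\text{where } Sx^\alpha=h_\alpha/W(\alpha)\in\Lambda.\tag{2}$$
In particular, $K$ is self-adjoint and positive semidefinite.

Let $\partial=\sum_i\partial_i$. Its adjoint is $\partial^*=\sum_i(x_i^2\partial_i+nx_i)$, and $\partial\partial^*-\partial^*\partial=\theta+2k$ on $\mathcal P_k$. Since $U\mathbf 1=\mathbf 1$, the operator $K$ commutes with $\partial$, and therefore with $\partial^*$.

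Let $\mathcal H_d=\mathcal P_d\cap\ker\partial$. These are the forms of degree $d$ invariant under translation along $\mathbf 1$. Iterating $\mathcal P_k=\mathcal H_k\oplus\partial^*\mathcal P_{k-1}$ gives
$$\mathcal P_k=\bigoplus_{d\le k}\mathcal P_{k,d},\qquad \mathcal P_{k,d}=(\partial^*)^{k-d}\mathcal H_d .$$
By the commutation relation, $\partial$ maps $\mathcal P_{k,d}$ into $\mathcal P_{k-1,d}$, and $\partial^*\partial$ acts on $\mathcal P_{k,d}$ as the scalar $(k-d)(\theta+k+d-1)$. These scalars are distinct for distinct $d$, so the sum is orthogonal. Each summand is $K$-invariant.

Write $v=(x_1\cdots x_n)^t=\sum_dv_d$ with $v_d\in\mathcal P_{N,d}$, and define
$$E_d=\frac{(\theta)_N}{N!}\langle Kv_d,v_d\rangle,\qquad Q_d=\frac{(\theta)_N}{N!}\|v_d\|^2 .$$
Both are zero for $d>N$. If $\kappa_d$ is the largest eigenvalue of $K$ on $\mathcal H_d$, then
$$E=\sum_{d=0}^NE_d,\qquad 0\le E_d\le\kappa_dQ_d.\tag{3}$$

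### A triangular system

Let $\phi_k$ be the degree-$k$ part of $\phi=\prod_i(1+x_i)^t$. For $0\le k\le N$ put
$$f_k=\phi_k\Big/\binom Nk=\frac{k!}{N!}\,\partial^{N-k}v.$$
On $\mathcal P_{N,d}$, the operator $(\partial^*)^{N-k}\partial^{N-k}$ is the scalar $\prod_{j=k+1}^N(j-d)(\theta+j+d-1)$. Consequently
$$\frac{(\theta)_k}{k!}\langle Kf_k,f_k\rangle=\sum_{d\le k}\rho_{k,d}E_d,\qquad \frac{(\theta)_k}{k!}\|f_k\|^2=\sum_{d\le k}\rho_{k,d}Q_d,\tag{4}$$
where the $d$th term comes from the component of $f_k$ in $\mathcal P_{k,d}$, and
$$\rho_{k,d}=\frac{k^{\underline d}(\theta+N)_d}{N^{\underline d}(\theta+k)_d}=\prod_{i=0}^{d-1}\left(1-\frac{(N-k)(\theta+2i)}{(N-i)(\theta+k+i)}\right).\tag{5}$$
Taking $k=0$ gives $E_0=1$.

### A centred formula

Let $\ell$ be the linear functional on $\mathbb R[x]$ with $\ell(x^a)=t^{\underline a}/(n)_a$. Then $\langle g,\phi\rangle=\ell^{\otimes n}(g)$. Put
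$$\lambda=t/n,\quad \sigma=\sqrt{\lambda(1+\lambda)},\quad m_a=\sigma^{-a}\ell\big((x-\lambda)^a\big),\quad \psi_d=\sum_{|\alpha|=d}W(\alpha)\Big(\prod_im_{\alpha_i}\Big)x^\alpha .$$
For $g\in\mathcal H_d$ we have $g(x)=g(x-\lambda\mathbf 1)$, so $\langle g,\phi_d\rangle=\sigma^d\langle g,\psi_d\rangle$. Thus $\Pi\phi_d=\sigma^d\Pi\psi_d$, where $\Pi$ is the orthogonal projection onto $\mathcal H_d$. The terms with $k=d$ in (4) now give, for $d\le N$,
$$E_d=c_d\|S\Pi\psi_d\|^2,\qquad Q_d=c_d\|\Pi\psi_d\|^2,\qquad c_d=\frac{(\theta)_{2d}\,\sigma^{2d}}{N^{\underline d}(\theta+N)_d}.\tag{6}$$

Checking on monomials shows that $\ell\big((nx-t)g+x(1+x)g'\big)=0$ for all $g$. Take $g=(x-\lambda)^a$ and use $(1+2\lambda)/\sigma=n\eta$. This gives
$$m_0=1,\quad m_1=0,\quad (n+a)m_{a+1}=-a(n\eta\,m_a+m_{a-1}).\tag{7}$$

## 3. Bounds on the eigenvalues

"In the linear range" will mean that $n\to\infty$ while $d/n$ stays in a fixed compact subset of $(0,\infty)$.

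**Lemma 4.** For $d\ge1$:

- (a) $\kappa_d\le(C/n+Cd^2/n^2)^{d/2}$.
- (b) $\kappa_d\le n^2(2n/d)^n$.
- (c) In the linear range, $\kappa_d\le e^{o(n)}\binom{n+d}{d}^{-1}$.

*Proof.* For any norm $|\cdot|$ on $\mathbb R^n/\mathbb R\mathbf 1$,
$$\kappa_d\le\sup_{|w|=1}\mathbb E|Uw|^d .$$
To see this, take an eigenvector $f\in\mathcal H_d$ and evaluate $\kappa_df(w)=\mathbb Ef(Uw)$ at a point of the unit sphere where $|f|$ is largest. We use three different norms. Write $X_i=(Uw)_i$; these variables are independent and identically distributed.

(a) Use the quotient Euclidean norm, and take $\sum w_j=0$ and $\sum w_j^2=1$. Every power sum of $w$ has absolute value at most 1. Since $h_a$ is a convex combination of products of power sums, $|h_a(w)|\le1$. By (1), for $1\le j\le k$,
$$\frac{\mathbb EX_1^{2j}}{j!}\le\frac{(2j)!}{j!\,n^{2j}}\le\frac2{n^2}\left(\frac{4k}{n^2}\right)^{j-1}.$$
So for $0<z\le n^2/(8k)$,
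$$\mathbb E\Big(\sum_iX_i^2\Big)^k\le k!\,z^{-k}\Big(\sum_{j\le k}\frac{z^j\,\mathbb EX_1^{2j}}{j!}\Big)^n\le(k/z)^ke^{4z/n}.$$
The choice $z=\min(nk,n^2/(8k))$ gives the required moment bound for $d=2k$. Jensen's inequality gives it for $d=2k-1$.

(b) Use the norm $\frac12\operatorname{osc}w$, where $\operatorname{osc}w=\max w_j-\min w_j$, and take $w\in[-1,1]^n$. For $0<s<1$, (1) gives
$$\mathbb E\big[(1-sX_1)(1+sX_2)\big]^{-n}=\prod_j(1-s^2w_j^2)^{-1}\le(1-s^2)^{-n}.$$
If $X_1-X_2\ge2s$, then $(1-sX_1)(1+sX_2)\le(1-s^2)^2$ by the AM–GM inequality. Markov's inequality yields
$$\mathbb P(X_1-X_2\ge2s)\le(1-s^2)^n.\tag{8}$$
A union bound over pairs of rows gives
$$\kappa_d\le n^2d\int_0^1s^{d-1}(1-s^2)^n\,ds=n^2\prod_{i=1}^n\frac{i}{i+d/2}\le n^2(2n/d)^n .$$

(c) Use the maximum of $\operatorname{osc}w$ and $n^{-1/4}$ times the quotient Euclidean norm. Take a unit vector with $\sum w_j=0$. Then $|w_j|\le1$ and $\sum w_j^2\le\sqrt n$.

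Fix $\tau\in(0,1)$ and put $a=\tau+\max w_j$ and $b=\tau-\min w_j$. The numbers $w_j/a$ and $-w_j/b$ lie in $[-1/\tau,1/(1+\tau)]$. On this interval, $-\ln(1-y)=y+O_\tau(y^2)$. By (1), the variable
$$Z=\min_i\min(1-X_i/a,\ 1+X_i/b)\in(0,1]$$
therefore satisfies $\mathbb EZ^{-n}\le 2n\,e^{O_\tau(\sqrt n)}$. We have $\operatorname{osc}(Uw)\le(1+2\tau)(1-Z)$ and $\binom{n+d}d(1-Z)^dZ^n\le1$. Hence
$$\mathbb E\operatorname{osc}(Uw)^d\le(1+2\tau)^de^{O_\tau(\sqrt n)}\binom{n+d}{d}^{-1}.$$

For the Euclidean part, note that $\mathbb EX_2=0$. Jensen's inequality and (8) give
$$\mathbb Ee^{nX_1^2/8}\le\mathbb Ee^{n(X_1-X_2)^2/8}\le3.$$
Thus $\mathbb Ee^{n\|Uw\|_2^2/8}\le3^n$, and
$$\mathbb E\big(n^{-1/4}\|Uw\|_2\big)^d\le n^{-d/4}\,3^n(4d/n)^{d/2}.$$
In the linear range this is negligible compared with $\binom{n+d}{d}^{-1}$. Since $\tau$ is arbitrary, (c) follows. ∎

## 4. Bounds on the weights

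**Lemma 5.** Put $q=\lceil2n/3\rceil$.

- (a) For $1\le d\le n$, $\;Q_d\le(Cn/d)^{d/2}$.
- (b) For $d\ge n$, $\;\sum_{j\le d}Q_j\le C^n\big(\frac dn(1+\frac d\theta)\big)^{(n-1)/2}$.
- (c) In the linear range, $Q_d\le e^{o(n)}\binom{q+d}{d}$.

*Proof of (a).* We claim that $|m_a|\le(9a/n)^{a/2}$. For $a\le t$, the inequality $n\eta\le2+\sqrt{n/t}$ gives $an\eta/(n+a)\le2\sqrt{a/n}$. The claim then follows from (7) by induction. For $a>t$, the bounds $0\le\ell(x^j)\le\lambda^j$ give $|m_a|\le(2\lambda/\sigma)^a\le(4t/n)^{a/2}$.

For $a\le n$ we have $W(a)\le(2en/a)^a$, so $W(a)m_a^2\le50^a$. Since $m_1=0$, the choice $z=\frac1{100}\sqrt{d/n}$ gives
$$\|\psi_d\|^2\le z^{-d}\Big(1+\sum_{a\ge2}(50z)^a\Big)^n\le(Cn/d)^{d/2}.$$
Since $\sigma^2=N(\theta+N)/\theta^2$, we also have $c_d\le(1+2d/\theta)^{2d}N^d/N^{\underline d}\le e^{4+d}$. Now apply (6).

*Preparation for (b) and (c).* Let $1\le k\le N$. The coefficients of $f_k$ are non-negative and sum to 1. So (4) gives
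$$\sum_{d\le k}\rho_{k,d}Q_d\le\frac{(\theta)_k}{N^{\underline k}}\max_{|\alpha|=k}\prod_i\ell(x^{\alpha_i}).$$
The ratios $(t-a)/(n+a)$ decrease in $a$, so the maximum occurs when the $\alpha_i$ differ by at most 1. With $\bar j=n\lfloor j/n\rfloor$, this says
$$\sum_{d\le k}\rho_{k,d}Q_d\le M'M'',\qquad M'=\prod_{j=0}^{k-1}\frac{\theta+j}{\theta+\bar j},\qquad M''=\prod_{j=0}^{k-1}\frac{N-\bar j}{N-j}.\tag{9}$$
We claim that
$$M'\le2\Big(1+\frac k\theta\Big)^{\frac{n-1}2},\qquad M''\le C^n\Big(\frac N{\max(n,N-k+1)}\Big)^{\frac{n-1}2},\qquad M''\le\frac{\binom{N+q}q}{\binom{N-k+q}q}.\tag{10}$$

Group the factors into blocks with equal $\bar j$. The block $\bar j=na$ contributes at most $\frac{n-1}{2(n+a)}$ to $\ln M'$. Summing over $0\le a\le k/n$ gives the first bound.

The block $N-\bar j=na$ contributes at most $\frac{n-1}{2a}+O(n/a^2)$ to $\ln M''$; for $a=1$ use $n^n/n!\le e^n$. Here $\max(n,N-k+1)\le na\le N$, and summing gives the second bound.

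The right side of the third bound equals $\prod_{j<k}\frac{N-j+q}{N-j}$. So it suffices to show that
$$\sum_{i=0}^{r-1}\ln\Big(1+\frac{q-i}{na}\Big)\ge0\qquad(r\le n,\ a\ge1).$$
The terms decrease in $i$, so we may take $r=n$. Since $\ln(1+y/a)\ge a^{-1}\ln(1+y)$, we may take $a=1$. Now pair $i$ with $n-1-i$ and use $(n+q-i)(q+1+i)\ge(n+q)(q+1)>n^2$. This proves (10).

Given $\delta\in(0,1)$, let $y\in(0,N)$ solve $\theta(N-y)=\delta N(\theta+y)$, and put $k=\lceil y\rceil$. For $d<N$ put $\delta'=\delta\,\frac{1+2d/\theta}{1-d/N}$. Every factor in (5) is at least $1-\delta'$. So if $\delta'<1$, then $k\ge d$ and
$$\frac{(\theta+k)N}{\theta(N-k+1)}\le\frac{1+1/\theta}{\delta},\qquad \rho_{k,j}\ge(1-\delta')^d\quad(j\le d).\tag{11}$$

*Proof of (b).* If $d>N/2$, take $k=N$. Then all $\rho_{k,j}=1$, and (9) with the first two bounds of (10) gives the result.

If $d\le N/2$, take $\delta=n/(4d(1+2d/\theta))$. Then $\delta'\le n/(2d)\le1/2$, so $\rho_{k,j}\ge e^{-n}$ for $j\le d$. By (9)–(11), $\sum_{j\le d}Q_j\le C^n\delta^{-(n-1)/2}$, as required.

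*Proof of (c).* We may assume $d\le N$. If $N>n^{3/2}$, take $\delta=q/(q+d)$, so that $\delta'=\delta+o(1)$. By (10) and (11),
$$M'M''\le2\left(\frac{(\theta+k)(N+1)}{\theta(N-k+1)}\right)^q\le C\delta^{-q}.$$
Hence $Q_d\le e^{o(n)}\delta^{-q}(1-\delta)^{-d}=e^{o(n)}\binom{q+d}d$.

If $N\le n^{3/2}$, then $M'=e^{O(\sqrt n)}$ for every $k$. Vandermonde's identity gives
$$\sum_{k=0}^N\binom kd\binom{N-k+q}q=\binom{N+q+1}{d+q+1}\ge\binom{N+q}{d+q}.$$
Choose the $k$ with the largest summand. Using $\rho_{k,d}\ge\binom kd/\binom Nd$ and the third bound of (10), we get
$$Q_d\le e^{O(\sqrt n)}(N+1)\frac{\binom Nd\binom{N+q}q}{\binom{N+q}{d+q}}=e^{o(n)}\binom{q+d}d.\qquad∎$$

## 5. The tail bound

**Proposition 6.** There is an absolute constant $n_0$ such that, for $n\ge n_0$ and all $t\ge1$,
$$E_d\le(C/d+Cd/n)^{d/2}\qquad(1\le d\le n),\tag{12}$$
$$\sum_{d>D}E_d\le C(1+D/n)^{-cn}\qquad(0\le D\le n^2).\tag{13}$$

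*Proof.* Inequality (12) follows from (3) and parts (a) of Lemmas 4 and 5.

For any integer $D\ge n$, parts (b) give
$$\sum_{D<d\le2D}E_d\le C^n\,\frac nD\left(\frac nD+\frac1n\right)^{(n-1)/2}.$$
Sum this over $D,2D,4D,\dots$. For $n\le D\le n^2$ we obtain $\sum_{d>D}E_d\le(Cn/D)^{(n-1)/2}$. This proves (13) for $D\ge Bn$, where $B$ is a sufficiently large integer constant.

By (12), there is a constant $b>0$ with $E_d\le C2^{-d}$ for $d\le bn$. For $bn\le d\le Bn$, parts (c) give
$$E_d\le e^{o(n)}\prod_{i=q+1}^n\frac i{i+d}\le e^{o(n)}(1+b)^{-n/3}.$$
So for $D\le Bn$ the tail is at most $C2^{-D}+Ce^{-cn}$. This implies (13) after decreasing $c$. ∎

## 6. Exact counting: proof of Theorem 2

We use the following results of Dahmen and Micchelli [16]; see also [17] and [18, Chapter 13].

Let $\mathcal X$ be a unimodular list of nonzero vectors in $\mathbb Z^r$ that spans $\mathbb R^r$ and generates a pointed cone. Let $P(z)$ count the representations of $z$ as a non-negative integer combination of $\mathcal X$, and let $\mathcal Z=\sum_{a\in\mathcal X}[0,1]a$. A *wall* is a hyperplane spanned by vectors of $\mathcal X$. A *tope* is a component of the complement of the walls. Put $\nabla_af(z)=f(z+a)-f(z)$. Let $DM$ be the space of functions $\mathbb Z^r\to\mathbb Q$ killed by $\prod_{a\in\mathcal X\setminus V}\nabla_a$ for every wall $V$. Then:

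1. Every element of $DM$ is a polynomial of degree at most $|\mathcal X|-r$.
2. For each tope $\tau$, some $f\in DM$ agrees with $P$ on $(\tau-\mathcal Z)\cap\mathbb Z^r$.
3. If $y$ lies on no integer translate of a wall, an element of $DM$ is determined by its values on $(y-\mathcal Z)\cap\mathbb Z^r$.

Take $r=2n-1$, with basis $e_1,\dots,e_n,e_1',\dots,e_{n-1}'$. Put $e_n'=0$ and $\mathcal X=(e_i+e_j')_{i,j\le n}$. This is the reduced incidence matrix of $K_{n,n}$, so it is unimodular, and $P(t\mathbf 1)=H_n(t)$. Walls come from cuts of $K_{n,n}$, so every wall has the form
$$V_{I,J}:\ \sum_{i\in I}z_i-\sum_{j\in J}z'_j=0,\qquad I\subseteq[n],\ J\subseteq[n-1],\text{ not both empty}.$$
Conversely, the vectors of $\mathcal X$ in any $V_{I,J}$ lie in some wall. So $DM$ is defined by the difference equations attached to all the $V_{I,J}$.

**A symmetric polynomial.** The points $y_s=\mathbf 1+s\sum_ie_i$ with $0<s<1/n$ avoid every $V_{I,J}$, so they lie in one tope $\tau$. Let $f$ be the polynomial given by fact 2. For small $s$ we have $ty_s-t\mathbf 1\in\mathcal Z$. Hence $f(t\mathbf 1)=H_n(t)$.

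Put $y=y_{1/(2n)}/(2n)\in\tau$. Each form defining a $V_{I,J}$ takes a nonzero value in $(-1,1)$ at $y$, so fact 3 applies. The set $\Omega=(y-\mathcal Z)\cap\mathbb Z^r$ lies in $\{-n,\dots,0\}^r$. Therefore $f$ is the unique element of $DM$ with
$$f(0)=1,\qquad f=0\ \text{ on }\Omega\setminus\{0\}.\tag{14}$$
By uniqueness, $f$ is invariant under $\Gamma=S_n\times S_{n-1}$.

**The linear system.** Represent polynomials of degree at most $n^2$ by their coefficients $b(\alpha)$ in the basis $\prod_{i=1}^r\binom{z_i}{\alpha_i}$. Suppose the variables are split into at most eight blocks and the polynomial is symmetric in each block. Then it is described by one coefficient for each 8-tuple of partitions of size at most $n^2$, hence by $2^{O(n)}$ coefficients. We treat the $2^{O(n)}$ coefficients of $f$ as unknowns and generate the linear equations that determine them.

For the difference equations, symmetry lets us take $I$ and $J$ to be initial segments. This leaves $O(n^2)$ cases. In each case, apply the factors $\nabla_{e_i+e_j'}$ one at a time, in lexicographic order of $(i,j)$. One step replaces $b(\alpha)$ by
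$$b(\alpha+e_i)+b(\alpha+e_j')+b(\alpha+e_i+e_j'),$$
or by $b(\alpha+e_i)$ if $j=n$. Split the rows at the end of $I$ and on both sides of the current row $i$. Split the columns in the same way, using $J$ and $j$. The current polynomial is symmetric in each of these at most eight blocks, so every step takes time $2^{O(n)}$.

For (14), the set $\{-n,\dots,0\}^r$ has at most $\binom{2n}n^2$ orbits under $\Gamma$. Membership in $\Omega$ is tested by linear programming. To evaluate $f$ at a point, substitute the coordinates one at a time. Each intermediate polynomial is symmetric in the remaining row variables and in the remaining column variables, so this also takes time $2^{O(n)}$.

We obtain a linear system of size $2^{O(n)}$ with integer entries of $\mathrm{poly}(n)$ bits and a unique solution. Solve it, and evaluate $f(t\mathbf 1)$ in the same way. ∎

## 7. The approximation algorithm: proof of Theorem 1

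**Computing $E_0,\dots,E_D$ for $D\le N$.** The symmetric function $S\phi_k$ is the degree-$k$ part of
$$\Big(\sum_a\frac{t^{\underline a}}{(n)_a}\,h_a\Big)^n .$$
Compute this power by repeated squaring in the power-sum basis, discarding degrees above $D$. There are $e^{O(\sqrt D)}$ basis elements. All coefficients have denominators dividing $(D!\,(n)_D)^D$ and have $\mathrm{poly}(D,\log N)$ bits.

By (2), we then know the left side of the first identity in (4) for every $k\le D$. This system is triangular with nonzero diagonal. Solving it gives $E_0,\dots,E_D$ exactly, in total time $e^{O(\sqrt D)}(\log N)^{O(1)}$.

**Choosing $D$.** Fix a sufficiently large constant $C_1$, and enlarge $n_0$ so that $\ln n_0\ge2C_1$.

If $n<n_0$ or $L>n\ln n/(2C_1)$, use Theorem 2. In this case $n=O(L/\log L)$, so the time is as claimed. If also $L\le n$, then $n<n_0$, and the stronger bound holds as well.

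Otherwise put
$$D=\min\big(N,\ \lceil n(e^{C_1L/n}-1)\rceil\big)\le n^{3/2}.$$
By (13), $\sum_{d>D}E_d\le Ce^{-cC_1L}\le e^{-L}/2$. Since $E_0=1$ and all terms are non-negative,
$$0\le\ln H_n(t)-\ln G-\ln\sum_{d\le D}E_d\le e^{-L}/2 .$$
If $L\le n$, then $D=O(L)$. If $L>n$, then $\sqrt D\le L^{3/4}$. Both cases give the claimed running time.

It remains to evaluate the two logarithms to error $e^{-L}/4$ each, which takes time $\mathrm{poly}(L,\log N)$. For $\ln G$ we need a bounded number of values $\ln M!$ to $O(L+\log n)$ binary places. Compute them directly if $M\le(L+\log n)^2$, and by Stirling's series otherwise. ∎

## 8. The uniform expansion: proof of Theorem 3

### A formula for $E_d$

Let $Y=\sum_kk\,p_{k+1}\,\partial/\partial p_k$, a derivation of $\Lambda$, and let $A=p_1+\xi Y$. The identity $\sum h_az^a=\exp\sum p_kz^k/k$ gives $(p_1+Y)h_a=(a+1)h_{a+1}$. Hence $S\partial^*=nAS$.

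Let $F=(\sum_am_ah_a)^n$. Its degree-$d$ part is $F_d=S\psi_d$. For $d\le n$ we have $S\partial^*\mathcal P_{d-1}=A\Lambda_{d-1}$. This space contains $F_d-S\Pi\psi_d$. By (2) it is orthogonal to $S\Pi\psi_d$, because $K$ preserves $\mathcal H_d$. So (6) becomes
$$E_d=c_d\,\big\|\big(I-A(A^{\mathsf T}A)^{-1}A^{\mathsf T}\big)F_d\big\|^2,\tag{15}$$
where $A^{\mathsf T}$ is the adjoint of $A:\Lambda_{d-1}\to\Lambda_d$.

Put $\mu_a=nm_a$ for $a\ge1$. By (6) and (7),
$$\mu_1=0,\quad\mu_2=-\frac1{1+\xi},\quad(1+a\xi)\mu_{a+1}=-a(\eta\mu_a+\xi\mu_{a-1})\quad(a\ge2),$$
$$F=\sum_{j\ge0}\frac{\prod_{i<j}(1-i\xi)}{j!}\Big(\sum_{a\ge2}\mu_ah_a\Big)^j,\qquad c_d=\frac{\prod_{i<2d}(1+i\xi^2)}{\prod_{i<d}\big(1-i(1+i\xi^2)(\eta^2-4\xi^2)\big)}.$$
Extending the inner product bilinearly, (15) defines a rational function $E_d(\xi,\eta)$ of two independent variables. We call the total degree in $\xi,\eta$ the *order*.

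### The Taylor series may be summed over $d$

**Claim 1.** On the polydisc $|\xi|,|\eta|\le1/(10d^3)$, the function $E_d(\xi,\eta)$ is holomorphic and bounded by $(2d)^{Cd}$.

On this polydisc, $|\mu_a|\le2$ for $a\le d$, and $|c_d|\le C$. Also $\|h_\alpha\|^2=T(\alpha,\alpha)\le d!$ when $|\alpha|=d$, so $\|F_d\|\le C^d\sqrt{d!}$. Multiplication by $p_k$ into degree at most $d$ has norm at most $\sqrt d$, so $\|Y\|\le d^2$. The operator $p_1^{\mathsf T}p_1=1+p_1\partial/\partial p_1$ is at least $I$, and it differs from $A^{\mathsf T}A$ by less than $1/2$ in norm. Hence the projection in (15) is holomorphic and has norm $O(d)$. This proves the claim.

**Claim 2.** For fixed $i,j$, the coefficient of $\xi^i\eta^j$ in $E_d$ has absolute value at most $(C_{ij}/d)^{d/2}$.

Write $x=p_1$ and $y=p_2/2$. The series $\mu_a$ has order at least $(a-2)/2$. So each Taylor coefficient of $F$ is $e^{-x^2/2-y}$ times a polynomial. For $g\in\mathbb R[p_2,p_3,\dots]$ and $k\ge1$ we have, modulo the image of $A$,
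$$x^kg\equiv-2\xi(k-1)\,y\,x^{k-2}g-\xi x^{k-1}Yg.\tag{16}$$
Iterating (16) eliminates $x$, and turns $x^kg$ into terms of order at least $k/2$. So in (15) we may replace $F$ by $e^{-y}\Phi$, where each Taylor coefficient of $\Phi$ is a polynomial in $p_2,p_3,\dots$.

Since $\|y^k\|^2=k!/2^k$, the degree-$d$ part of $e^{-y}$ times a fixed polynomial has squared norm at most $(O(1)/d)^{d/2}$. By Cauchy's estimates, the Taylor coefficients of fixed order of $c_d$ and of the projection are bounded by polynomials in $d$. This proves the claim.

Now fix $J\ge1$ and put $D=\lceil4J\ln n/\ln\ln n\rceil$. Use (12) up to $\sqrt n$ and (13) beyond it. This gives $\sum_{d>D}E_d=O(n^{-J})$.

For $d\le D$, Claim 1 bounds the Taylor remainder of order $J'$ by
$$(2D)^{CD}(CD^3\eta)^{J'}\le n^{O(J)-J'/3}.$$
This is $O(n^{-J-1})$ for a large constant $J'\ge J$. By Claim 2, extending the sums of the coefficients of order below $J'$ from $d\le D$ to all $d$ costs $O(n^{-J})$. Since $1/n\le\eta$, the expansion of Theorem 3 holds with
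$$e_{ij}=\sum_{d\ge0}[\xi^i\eta^j]E_d .$$

### The terms of order at most two

Through order two, the recurrence gives
$$\mu_2=-1+\xi-\xi^2,\quad\mu_3=2\eta-6\xi\eta,\quad\mu_4=3\xi-12\xi^2-6\eta^2,\quad\mu_5=-20\xi\eta,\quad\mu_6=-15\xi^2,$$
and the later $\mu_a$ vanish to this order.

Let $\mathcal J$ be the ideal $(p_3,p_4,\dots)$. Modulo $\mathcal J$, rule (16) sends odd powers of $x$ to $0$, $x^2$ to $-2\xi y$, and $x^4$ to $12\xi^2y^2$. We therefore count $x$ as having order $1/2$. Modulo $\mathcal J$ and terms of order above two,
$$\begin{aligned}\ln F={}&-y-\tfrac12x^2+\xi(y+y^2)+2\eta xy+\xi x^2(\tfrac12+y)\\&-\xi^2(y+5y^2+\tfrac43y^3)-3\eta^2y^2 .\end{aligned}$$
Exponentiating and applying (16) gives
$$\Phi=\Phi_0+\tfrac23\eta\,p_3+\tfrac34\xi\,p_4+\cdots,$$
$$\Phi_0=\exp\Big(\xi(2y+y^2)-\xi^2(2y+6y^2+\tfrac43y^3)-3\eta^2y^2\Big).$$
The terms in $p_3$ and $p_4$ come from $\mu_3h_3$ and $\mu_4h_4$. The omitted terms either have order at least three, or have order two and lie in $\mathcal J$. Since $\mathcal J$ is orthogonal to $\mathbb R[y]$, they do not affect $E$ through order two.

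There are four contributions to $\ln E$.

1. **The term $\Phi_0$.** On functions of $y$, the norm is the $L^2$ norm for the density $\frac2\pi e^{-2|y|^2}$ on $\mathbb C$. Completing the square gives
$$\|e^{-y}g(y)\|^2=e^{1/2}\sum_k\frac{g^{(k)}(-1/2)^2}{2^kk!}.$$
So $\Phi_0$ contributes $\frac12-\frac32\xi+\frac13\xi^2-\frac32\eta^2$.

2. **The terms in $p_3$ and $p_4$.** Since $\|p_k\|^2=k$, they contribute $\frac43\eta^2+\frac94\xi^2$.

3. **The projection.** To first order, $A^{\mathsf T}(e^{-y}\Phi)=-\xi xe^{-y}$. The operator $p_1^{\mathsf T}p_1$ acts on $xe^{-y}$ as $2$. So the projection contributes $-\frac12\xi^2$.

4. **The factor $c_d$.** Through order two, $c_d=1+d\xi^2+\binom d2\eta^2$. At order zero, degree $d=2k$ has weight $2^{-k}/k!$. Under these weights, normalized, both $d$ and $\binom d2$ have mean 1. So $c_d$ contributes $\xi^2+\eta^2$.

Adding these,
$$\ln E=\tfrac12-\tfrac32\xi+\tfrac{37}{12}\xi^2+\tfrac56\eta^2+O(\eta^3),$$
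which is the stated formula. Finally,
$$(n-1)\ln(1+1/n)-\tfrac12=\tfrac12-\tfrac32\xi+\tfrac56\xi^2+O(\xi^3),$$
so $\Delta/(2n)=\frac94\xi^2+\frac56\eta^2+O(\eta^3)$. This is the stated formula for $\Delta$. It shows that $0<\Delta\le\frac53+o(1)$ for large $n$, uniformly in $t$. ∎
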